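\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb K}
\newcommand{\bT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
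\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}

\title{Universal monoidal categories of algebraic structures\\ as representation categories of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bK$ be a field of characteristic $0$. Take finitely many objects and finitely many morphisms between their tensor products. We prove that these data generate a universal tensor category of finite length with simple unit if and only if the objects can be given positive weights which every morphism lowers. In that case the universal category consists of tensor representations of a Lie algebra. We determine its simple and injective objects, prove that it is Koszul, and compute all Ext-groups between simple objects. We also realize the universal tensor categories generated by a Lie algebra and by an associative algebra, and show that the same structure theorem fails for commutative algebras. In particular, the adjoint representation of a suitable countable-dimensional simple Lie algebra generates the universal tensor category containing a Lie algebra.
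\end{abstract}

\section*{Introduction}

The tensor representations of $\mathfrak{sl}(\infty)$ form a tensor category which is neither semisimple nor rigid. Its structure was worked out by Penkov and Styrkas \cite{PSt} and by Dan-Cohen, Penkov and Serganova \cite{DPS}. Sam and Snowden \cite{SS} found its universal property: left exact tensor functors from it to a tensor category $\cD$ correspond to pairs of objects $X,Y$ of $\cD$ with a morphism $X\otimes Y\to\one$. Thus a category defined by generators turned out to consist of modules over a Lie algebra.

More instances of this phenomenon are now known. The Mackey Lie algebra of Penkov and Serganova \cite{PSe} is the Lie algebra of all derivations of a pairing. Chirvasitu and Penkov used its representations to add to the generating data a subobject of $X$ \cite{CP1}, and then a filtration of $X$ \cite{CP2}. Filtrations on both objects were treated in \cite{CP3} and by Penkov and Tsanov \cite{PT}, who also computed the Ext-groups between simple objects. In another direction, Snowden \cite{Sn} constructed the universal category of an object with multilinear forms of any degree. Harman and Snowden \cite{HS} realized it by the automorphism group of a homogeneous tensor space; see also \cite{DS}.

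In all these cases each generating morphism is either linear or has values in the unit object. This leaves out products $X\otimes X\to X$ and coproducts $X\to Y\otimes Z$, and with them most algebraic structures. Sam, Snowden and Tosteson \cite{SST} did relate modules over the PROP of an operad to representations of a Lie algebra, namely the derivations of a free algebra. That is a different category, in which the tensor powers of the algebra generally have infinite length. The question behind \cite{CP2} has therefore remained open: which generating data have a universal tensor category, and when does it consist of representations of a Lie algebra?

We answer this question completely for finite data without relations. Consider objects $X_i$ and morphisms
\[
g:X_{i_1}\otimes\cdots\otimes X_{i_m}\to X_{j_1}\otimes\cdots\otimes X_{j_n}.
\]
A universal tensor category of finite length with simple unit exists if and only if there are positive integers $w(i)$ such that
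\[
w(i_1)+\cdots+w(i_m)>w(j_1)+\cdots+w(j_n)\quad\text{for every }g.
\]
When this holds, the structure has a model $V=(V_i)$ in countable-dimensional vector spaces such that the $\Der V$-subquotients of sums of tensor products of the $V_i$ form the universal category (Theorem \ref{th.iff}). The indecomposable injective objects are the products of Schur functors $\bigotimes_i(V_i)_{\lambda_i}$, and the simple objects are their traceless parts. The category is Koszul, and one formula gives all its Ext-groups (Theorem \ref{th.ext}).

We then allow relations. The universal tensor category generated by a Lie algebra is realized by the adjoint representation of a simple Lie algebra $L$ (Corollary \ref{cor.lie}). All tensor powers of $L$ have finite length, and the only intertwiners between them are those built from the bracket and permutations. This is a special case of a theorem for operads whose derivations can be extended (Theorem \ref{th.main}). Associative algebras need a separate argument, which uses the vanishing of Hochschild homology (Theorem \ref{th.ass}). For commutative algebras no such realization exists (Proposition \ref{pr.com}). We do not characterize all systems of relations that admit one. Also, our generating data are finite, so the transfinite filtrations of \cite{CP2} are not covered.

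The earlier proofs rest on the known tensor representations of $\mathfrak{sl}(\infty)$ or on $\mathbf{GL}$-equivariant commutative algebra. We work instead with \emph{null subspaces}, on which all operations vanish, so that classical Schur--Weyl duality applies. We show that every nonzero submodule contains a tensor on a null subspace, and that such tensors generate all traceless tensors. A count of lengths then gives injectivity and the description of intertwiners at once. The idea of obtaining a large symmetry algebra from a chain of extensions comes from Fra\"iss\'e's construction as used in \cite{HS}. The passage from injective objects to the universal property follows \cite{SS,Sn}. Our matrix computations for associative algebras are in the spirit of the Loday--Quillen--Tsygan theorem \cite{Lo} and, for two tensor factors, of the theory of zero product determined algebras \cite{Br}.

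\section{Background}\label{se.back}

Throughout, $\bK$ is a field of characteristic $0$. As in \cite{CP2}, a \emph{tensor category} is a $\bK$-linear abelian symmetric monoidal category whose tensor product is bilinear and exact in each variable. A \emph{tensor functor} is a $\bK$-linear strong symmetric monoidal functor.

Fix a finite ordered set $I$ of \emph{colours}. For a word $a=(i_1,\dots,i_n)$ in $I$ and a family of objects $X=(X_i)_{i\in I}$ we put $X^a=X_{i_1}\otimes\cdots\otimes X_{i_n}$, with $X^\emptyset=\one$. Words are taken nondecreasing, except when we concatenate them. The group $S_a$ is the product of the symmetric groups permuting equal letters of $a$.

A \emph{signature} $E$ is a family of finite-dimensional $(\bK S_b,\bK S_a)$-bimodules $E(a,b)$, almost all zero. Their elements are \emph{generators} with inputs $a$ and outputs $b$. An \emph{$E$-algebra} in a tensor category is a family $X$ with bimodule maps $E(a,b)\to\Hom(X^a,X^b)$. A finite list of morphisms subject to no conditions corresponds to free bimodules; we call such a signature \emph{plain}. Other bimodules encode symmetry conditions on the generators.

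The \emph{free theory} $\cF_E$ is the free $\bK$-linear symmetric monoidal category on $E$, that is, the free coloured PROP \cite{Ma}. Its objects are words. The space $\cF_E(a,b)$ is spanned by \emph{diagrams}: directed graphs without oriented cycles, with coloured edges, incoming free ends numbered by $a$, outgoing free ends numbered by $b$, and vertices labelled by generators. If $E$ is plain, the isomorphism classes of diagrams with numbered ports at each vertex form a basis. In general one sums over the underlying graphs the tensor products of the spaces of labels, taking coinvariants for graph automorphisms. A \emph{theory} $\cP$ is a quotient of $\cF_E$ by relations which are linear combinations of connected diagrams with at least one vertex. A $\cP$-algebra is an $E$-algebra satisfying the relations.

\begin{definition}
A \emph{weight function} is a map $w:I\to\mathbb Z_{>0}$, extended additively to words, such that $w(b)<w(a)$ whenever $E(a,b)\ne0$. A theory is \emph{operadic} if every generator has at least two inputs and at most one output.
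\end{definition}

Operadic theories have the weight function $w=1$. Except in Theorem \ref{th.iff}, \emph{every theory is assumed to have a weight function}. Then every generator has an input, all spaces $\cP(a,b)$ are finite dimensional, and $\cP(a,a)=\bK S_a$. If $a\neq b$ and $w(b)\ge w(a)$, then $\cP(a,b)=0$.

By an \emph{algebra} we mean a $\cP$-algebra in vector spaces, viewed as an $I$-graded space. Subspaces of algebras and linear maps between them are always graded. An algebra $V$ is \emph{faithful} if all maps $\cP(a,b)\to\Hom_\bK(V^a,V^b)$ are injective. A subspace $A\subset B$ is a \emph{subalgebra} if $g(A^a)\subset A^b$ for all generators $g$. It is \emph{null} if $g(A^a)=0$ for all $g$. The direct sum of algebras is an algebra, with generators vanishing on mixed tensors; here we use that the relations are connected.

Let $A\subset B$ be a subalgebra. A linear map $\delta:A\to B$ induces maps $A^a\to B^a$ by the Leibniz rule, with $\delta=0$ on $A^\emptyset=\bK$. It is a \emph{derivation} if $g\delta=\delta g$ on $A^a$ for all generators $g$. The derivations $V\to V$ form a Lie algebra $\Der V$. For a nondegenerate pairing this is the Mackey Lie algebra.

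A tensor in $V^a$ is \emph{traceless} if it is killed by applying any generator to any choice of its factors. Equivalently, it is killed by $\cP(a,b)$ whenever $w(b)<w(a)$. We write $N_a$ for the space of traceless tensors.

Let $\lambda=(\lambda_i)_{i\in I}$ be a tuple of partitions. Its \emph{type} is the word $a$ with $|\lambda_i|$ letters $i$. It determines a primitive idempotent $e_\lambda\in\bK S_a$ and an absolutely simple module $S^\lambda=\bK S_ae_\lambda$. We set
\[
V_\lambda=e_\lambda V^a=\bigotimes_{i\in I}(V_i)_{\lambda_i},\qquad L_\lambda=e_\lambda N_a .
\]
Thus $V^a\cong\bigoplus_\lambda S^\lambda\otimes V_\lambda$ and $N_a\cong\bigoplus_\lambda S^\lambda\otimes L_\lambda$, where $\lambda$ runs over the tuples of type $a$.

\section{Generic pairs}\label{se.gen}

Let $V$ be an algebra and $\fg\subset\Der V$ a Lie subalgebra. We denote by $\bT(V,\fg)$ the full category of $\fg$-modules isomorphic to subquotients of finite direct sums of the modules $V^a$. It is a tensor category.

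\begin{definition}
The pair $(V,\fg)$ is \emph{generic} if the following conditions hold:
\begin{enumerate}[(i)]
\item $V$ is faithful;
\item every nonzero $\fg$-submodule of $V_\lambda$ contains $L_\lambda$, and $L_\lambda\neq0$;
\item the simple modules $L_\lambda$ are pairwise nonisomorphic, and $\End_\fg L_\lambda=\bK$.
\end{enumerate}
\end{definition}

If $(V,\fg)$ is generic, then clearly so is $(V,\Der V)$. The conditions above determine the whole category.

\begin{theorem}\label{th.str}
Let $(V,\fg)$ be a generic pair and $\bT=\bT(V,\fg)$.
\begin{enumerate}[(a)]
\item Every object of $\bT$ has finite length, and the $L_\lambda$ are all the simple objects.
\item The maps $\cP(a,b)\to\Hom_\fg(V^a,V^b)$ are bijective.
\item The objects $V^b$ are injective in $\bT$, and $V_\lambda$ is an injective hull of $L_\lambda$.
\item The functor $M\mapsto\big(b\mapsto\Hom_\fg(M,V^b)\big)$ is an anti-equivalence from $\bT$ to the category of $\cP$-modules of finite total dimension.
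\end{enumerate}
\end{theorem}

\begin{proof}
Let $F_m\subset V^a$ be the joint kernel of all $\cP(a,b)$ with $w(b)<m$. Then $F_0=V^a$ and $F_{w(a)+1}=0$. If $w(b)=m$, every element of $\cP(a,b)$ maps $F_m$ into $N_b$. Hence there is an embedding
\begin{equation}\label{eq.layers}
F_m/F_{m+1}\hookrightarrow\bigoplus_{w(b)=m}\Hom_{S_b}\big(\cP(a,b),N_b\big).
\end{equation}
This proves (a).

Define an additive function on $\bT$ by $\ell_b(M)=\sum_\mu[M:L_\mu]\dim S^\mu$, where $\mu$ runs over the tuples of type $b$. By \eqref{eq.layers} we have $\ell_b(V^a)\le\dim\cP(a,b)$. The socle of $V^b$ is $N_b$, so $\dim\Hom_\fg(M,V^b)=\ell_b(M)$ for simple $M$. Induction on length gives
\begin{equation}\label{eq.bound}
\dim\Hom_\fg(M,V^b)\le\ell_b(M)\qquad\text{for all }M\in\bT .
\end{equation}
Since $V$ is faithful,
\[
\dim\cP(a,b)\le\dim\Hom_\fg(V^a,V^b)\le\ell_b(V^a)\le\dim\cP(a,b).
\]
This proves (b), and shows that \eqref{eq.bound} is an equality for finite sums of the $V^a$.

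Suppose that \eqref{eq.bound} is an equality for the middle term of an exact sequence $0\to M'\to M\to M''\to0$. Then
\[
\ell_b(M)=\dim\Hom_\fg(M,V^b)\le\dim\Hom_\fg(M',V^b)+\dim\Hom_\fg(M'',V^b)\le\ell_b(M),
\]
so it is an equality for $M'$ and $M''$ too. It is therefore an equality throughout $\bT$, and $\Hom_\fg(\bullet,V^b)$ is exact. This gives (c).

The functor in (d) is exact and sends $V^a$ to the projective module $\cP(a,\bullet)$. By (b) it is fully faithful on sums of the $V^a$. Every object of $\bT$ has a copresentation by such sums, and every module of finite total dimension has a presentation by their images. This proves (d).
\end{proof}

\begin{remark}\label{re.field}
Generic pairs stay generic under a field extension $\bK\subset\bK'$. Indeed, $L_\lambda\otimes\bK'$ is simple by the Jacobson density theorem. Hence $V_\lambda\otimes\bK'$ has finite length, with constituents of the form $L_\mu\otimes\bK'$. Since $L_\mu$ is cyclic, the formation of $\Hom(L_\mu,M)$ commutes with the extension. So the socles and endomorphism algebras are as required.
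\end{remark}

We will recognize generic pairs by the following criterion.

\begin{lemma}\label{le.crit}
Let $V$ be faithful. Suppose that, for all $a$ and $b$, every nonzero $\fg$-submodule of $V^a\oplus V^b$ contains a nonzero element $(\pi\zeta,\pi'\zeta)$ of the following form:
\begin{itemize}
\item $\zeta$ generates the $\fg$-module $N_c$ for some $c\in\{a,b\}$;
\item $\pi,\pi'\in\bK S_c$, with $\pi=0$ if $c\neq a$ and $\pi'=0$ if $c\ne b$.
\end{itemize}
Then $(V,\fg)$ is generic.
\end{lemma}

\begin{proof}
By faithfulness $V_\lambda\neq0$. A nonzero submodule $M\subset V_\lambda$ contains a nonzero element $\pi\zeta$, and we may replace $\pi$ by $e_\lambda\pi$. Since $e_\lambda\bK S_a$ is a minimal right ideal,
\[
M\supset\pi N_a=\pi\,\bK S_a\,N_a=e_\lambda N_a=L_\lambda\neq0 .
\]
Now let $\varphi:L_\lambda\to L_\mu$ be an isomorphism, and choose $(\pi\zeta,\pi'\zeta)$ in its graph. Both entries are nonzero, so $\lambda$ and $\mu$ have the same type $a$. We may assume $\pi=e_\lambda\pi$ and $\pi'=e_\mu\pi'$. Then $\varphi(\pi x)=\pi'x$ for all $x\in N_a$. Choose $\rho\in\bK S_a$ with $\pi\rho=e_\lambda$. It follows that $\varphi$ is multiplication by $\pi'\rho e_\lambda\in e_\mu\bK S_ae_\lambda$. This space is $\bK e_\lambda$ if $\lambda=\mu$, and is zero otherwise.
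\end{proof}

\section{A first application}\label{se.ass}

In this section $\cP$ is the theory of associative algebras, without unit. A basis of $\cP(n,k)$ is given by the ways of arranging $1,\dots,n$ into a sequence of $k$ nonempty lists. A tensor is traceless if it is killed by the maps $m_{kl}$, $k\ne l$, which multiply the $k$-th factor by the $l$-th.

\begin{theorem}\label{th.ass}
Let $R$ be an infinite-dimensional simple unital algebra with centre $\bK$ and Hochschild homology $HH_*(R)=0$. Let $A$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $R$ with finitely many nonzero entries. Then $(A,\ad A)$ is a generic pair.
\end{theorem}

\begin{example}
Such an algebra $R$ exists. Let $\dim U=\aleph_1$, and let $R$ be the quotient of $\End U$ by the ideal of operators of countable rank. It is simple, since any other operator $x$ satisfies $yxy'=1$ for some $y,y'$.

Suppose that $x\in\End U$ is not scalar in $R$. Then for each countable-dimensional $U_0\subset U$ there is $u$ with $u,xu$ linearly independent modulo $U_0$. So we find vectors $u_\xi$, $\xi<\omega_1$, with all $u_\xi,xu_\xi$ linearly independent. Choose $y$ with $yu_\xi=0$ and $yxu_\xi=u_\xi$. Then $[y,x]$ has uncountable rank. Hence the centre of $R$ is $\bK$.

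Finally, an isomorphism $U\cong U^{\oplus\mathbb N}$ gives an endomorphism $\Phi(x)=x\oplus x\oplus\cdots$ of $R$. On finitely generated projective modules, base change along $\Phi$ is isomorphic to its direct sum with the identity functor. Hochschild homology is additive in such functors, so $\Phi_*=\mathrm{id}+\Phi_*$ and $HH_*(R)=0$. This is the usual Eilenberg swindle; see \cite[\S2.3]{Co}.
\end{example}

Let $\gamma$ be a directed graph with vertices in $\mathbb N$ and numbered edges $p_k\to q_k$, $1\le k\le n$. For $t=r_1\otimes\cdots\otimes r_n\in R^{\otimes n}$ put
\[
t[\gamma]=r_1e_{p_1q_1}\otimes\cdots\otimes r_ne_{p_nq_n},
\]
and extend linearly in $t$. Put $\zeta_\gamma=1^{\otimes n}[\gamma]$. The tensor $t[\gamma]$ is traceless if and only if $m_{kl}t=0$ whenever $k\neq l$ and $q_k=p_l$. We call $\gamma$ a \emph{matching} if its $2n$ endpoints are distinct.

We can regroup the indices into blocks of size $m$. This leaves $A$ unchanged and replaces $R$ by $M_m(R)$, which satisfies the same hypotheses. After regrouping, any finitely many tensors have the form $t[\gamma_0]$, where all edges of $\gamma_0$ are loops at $0$.

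\begin{lemma}\label{le.match}
If $\gamma$ is a matching with $n$ edges, then $\zeta_\gamma$ generates $N_n$.
\end{lemma}

\begin{proof}
On the tensors $t[\gamma]$, the operator $\ad(re_{p_kp_k})$ multiplies the $k$-th factor by $r$. For an unused vertex $p$, the operators $\ad e_{pp_k}$ and $-\ad e_{q_kp}$ move an endpoint of the $k$-th edge to $p$. So $\zeta_\gamma$ generates the same module $N'\subset N_n$ as all tensors $t[\gamma']$ with $\gamma'$ a matching. This module is unchanged by regrouping. It therefore suffices to show that every traceless $t[\gamma_0]$ lies in $N'$. Note that for such $t$ all tensors $t[\gamma]$ are traceless.

\medskip
\textbf{Step 1: reduction to paths and cycles.} Suppose that the edge $k$ of a graph $\gamma$ shares its target $q$ with another edge. Form $\gamma'$ by moving the target of $k$ to a new vertex $q'$. Then
\[
(\ad e_{q'q})\,t[\gamma']=-t[\gamma]+\sum_{l:\,p_l=q}t[\gamma'_l],
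\]
where $\gamma'_l$ arises from $\gamma'$ by moving the source of $l$ to $q'$. The graphs $\gamma'$ and $\gamma_l'$ have more distinct targets than $\gamma$, and at least as many distinct sources. A shared source is treated symmetrically. By induction we are reduced to graphs with distinct sources and distinct targets. These are disjoint unions of oriented paths and cycles.

We show that for such $\gamma$ \emph{every} traceless $t[\gamma]$ lies in $N'$. We use induction on the number of vertices which are both a source and a target. If there are none, $\gamma$ is a matching.

\medskip
\textbf{Step 2: paths.} Suppose that a path begins with edges $1$ and $2$, meeting at $q$. Write $t=\sum_jv_j\otimes t_j$ with the $v_j\in R$ linearly independent. Form $\gamma'$ by moving the target of edge $1$ to a new vertex $q'$. Each $(1\otimes t_j)[\gamma']$ is traceless, so it lies in $N'$ by induction. Since $m_{12}t=0$,
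\[
\sum_j\ad(v_je_{q'q})\,(1\otimes t_j)[\gamma']=-t[\gamma].
\]

\textbf{Step 3: cycles.} Suppose that the edges $1,\dots,m$ form a cycle starting at $q$. The traceless conditions on this cycle and on the rest of $\gamma$ concern different factors. So we may assume $t=u\otimes t'$, where $u\in R^{\otimes m}$ and $t'$ each satisfy their own conditions. Then $u$ is killed by all face maps $d_i$ of the Hochschild simplicial module; for $m=1$ there is no condition.

The normalized complex $\big(\bigcap_{i\ge1}\ker d_i,\,d_0\big)$ computes $HH_*(R)=0$ \cite[Theorem 8.3.8]{We}. Hence $u=d_0s$ for some $s\in R^{\otimes(m+1)}$ with $d_1s=\dots=d_ms=0$. Write $s=\sum_jv_j\otimes s_j$ with the $v_j$ linearly independent. Form $\gamma'$ by moving the source of edge $1$ to a new vertex $q'$. The equations $d_1s=\dots=d_{m-1}s=0$ say that each $(s_j\otimes t')[\gamma']$ is traceless, so it lies in $N'$ by induction. Finally,
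\[
\sum_j\ad(v_je_{qq'})\,(s_j\otimes t')[\gamma']=t[\gamma],
\]
because left multiplication contributes $d_0s=u$, and right multiplication contributes a cyclic shift of $d_ms=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.ass}]
Given a basis element $f$ of $\cP(n,k)$, let $\gamma$ consist of $k$ disjoint paths whose edges are numbered by the lists of $f$. Then $f\zeta_\gamma$ is a tensor product of matrix units. Any other basis element sends $\zeta_\gamma$ to zero or to a different such product. So $A$ is faithful.

We now check the condition of Lemma \ref{le.crit}. Take a nonzero element of a submodule $M\subset A^{\otimes n}\oplus A^{\otimes n'}$, and let $c$ be the largest length of a nonzero component. After regrouping, its components have the form $t[\gamma_0]$. Apply $\prod_{k=1}^c\ad e_{k,0}$ and then $\prod_{k=1}^c\ad e_{0,c+k}$. A component of length less than $c$ is killed. A component of length $c$ becomes $\pm\sum_\gamma t[\gamma]$, summed over the matchings with sources $1,\dots,c$ and targets $c+1,\dots,2c$.

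For $\rho\in S_c$ let $\gamma_\rho$ have edges $k\to c+\rho(k)$, and put $M_\rho=R^{\otimes c}[\gamma_\rho]$. We have shown that $M$ contains a nonzero element with components in $\Omega=\bigoplus_{\rho,\sigma\in S_c}\sigma M_\rho$. The operators $\ad(re_{kk})$ and $-\ad(re_{c+k,c+k})$ make $\Omega$ a module over $(R\otimes R^{\rm op})^{\otimes c}$. Since $R$ is simple with centre $\bK$, each $M_\rho$ is simple with endomorphism algebra $\bK$.

These modules are pairwise nonisomorphic. Otherwise, taking the image of $\zeta_{\gamma_\rho}$, we would find a nonzero $x\in R^{\otimes c}$ and $k\neq l$ such that left multiplication by any $r$ in the $k$-th factor of $x$ equals right multiplication by $r$ in the $l$-th factor. The smallest subspace of $R$ supporting the $k$-th factor of $x$ would be a nonzero finite-dimensional left ideal. This is impossible, as $R$ is simple and infinite dimensional.

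Consequently $M$ meets an isotypic component, and contains a nonzero element $(\pi\zeta_{\gamma_\rho},\pi'\zeta_{\gamma_\rho})$ with $\pi,\pi'\in\bK S_c$. Lemmas \ref{le.match} and \ref{le.crit} finish the proof.
\end{proof}

\section{The categories $\bT_\cP$}\label{se.main}

We turn to the general construction.

\begin{definition}
A theory \emph{extends derivations} if, for every subalgebra $A\subset B$ and every derivation $\delta:A\to B$, there are an algebra $B'\supset B$ and a derivation $B\to B'$ which restricts to $\delta$.
\end{definition}

\begin{theorem}\label{th.main}
Let $\cP$ be either a free theory or an operadic theory which extends derivations. Let $A$ be a $\cP$-algebra and $\kappa=\max(|\bK|,\dim A)$. Then there is a generic pair $(V,\fg)$ with $A\subset V$ and $\dim V,\dim\fg\le\kappa$.
\end{theorem}

We write $\bT_\cP=\bT(V,\fg)$. By Theorem \ref{th.univ} below, this tensor category does not depend on the generic pair. Every free theory is defined over $\mathbb Q$. So by Remark \ref{re.field} it has a generic pair with $V$ and $\fg$ of at most countable dimension.

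The proof occupies the next three subsections, in which $\cP$ and $\kappa$ are as in the theorem.

\subsection{Extending derivations}

\begin{lemma}\label{le.free}
Free theories extend derivations.
\end{lemma}

\begin{proof}
Extend $\delta$ to a linear map $\tilde\delta:B\to B$. Put $B'=B\oplus B/A$ and $Dx=(\tilde\delta x,\,x+A)$. For $y\in B^a$, the tensor $Dy$ lies in $B^a$ only if the projection to $B/A$ in each single factor kills $y$, that is, only if $y\in A^a$. For a generator $g$ with inputs $a$, set
\[
g(x+Dy)=gx+D(gy),\qquad x,y\in B^a .
\]
This is well defined. Indeed, if $x+Dy=0$, then $y\in A^a$ and $gx=-g\delta y=-\delta gy$. We obtain equivariant maps $E(a,b)\otimes(B^a+DB^a)\to(B')^b$. By complete reducibility they extend equivariantly to $E(a,b)\otimes(B')^a$. There are no relations to check, so $B'$ is an algebra and $D$ is a derivation.
\end{proof}

\begin{lemma}\label{le.simult}
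Let $\dim B\le\kappa$, and let $\delta_\gamma:A_\gamma\to B$ be a family of at most $\kappa$ derivations of subalgebras of $B$. Then there is an algebra $B'\supset B$ of dimension at most $\kappa$ such that each $\delta_\gamma$ extends to an element of $\Der B'$.
\end{lemma}

\begin{proof}
Well-order the family and extend its members one at a time, taking unions of algebras at limit steps. This gives $B_1\supset B$ and extensions $B\to B_1$ of all $\delta_\gamma$. Repeat with $B\subset B_1$, and so on, and take the union. Each tensor involves only finitely many vectors. So $B$ lies in a subalgebra of this union which has dimension at most $\kappa$ and is stable under the extended derivations.
\end{proof}

We also need a faithful algebra to start from. Let $E$ be a plain signature in which every generator has an input, and let $\Gamma$ be a diagram. Define an $E$-algebra $B_\Gamma$ whose basis is the set of edges of $\Gamma$. A generator $g$ sends the ordered inputs of a vertex labelled $g$ to its ordered outputs, and kills all other products of basis vectors. Let $T_\Gamma$ be the tensor product of the incoming free edges. Then $\Gamma T_\Gamma$ is the product of the outgoing free edges.

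\begin{lemma}\label{le.edge}
Let $\Gamma'$ be a diagram with the same inputs as $\Gamma$, and suppose $\Gamma'T_\Gamma\neq0$. Then $\Gamma'$ has at most as many vertices as $\Gamma$. Moreover, $\Gamma'T_\Gamma$ is a product of basis vectors, and it equals $\Gamma T_\Gamma$ only if $\Gamma'\cong\Gamma$.
\end{lemma}

\begin{proof}
Evaluating $\Gamma'$ assigns to its edges and vertices those of $\Gamma$. This map respects labels and ports and is the identity on incoming free edges. It is injective by induction along $\Gamma$: an edge is determined by the vertex and port where it starts, and a vertex is determined by its first input.

Suppose that $\Gamma'T_\Gamma=\Gamma T_\Gamma$ and that the map is not surjective. Take an earliest vertex not in the image. Its first input is the image of an edge of $\Gamma'$, which must be an outgoing free edge. But such edges map to outgoing free edges of $\Gamma$, a contradiction.
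\end{proof}

\begin{lemma}\label{le.faith}
There is a faithful algebra of dimension at most $|\bK|$.
\end{lemma}

\begin{proof}
For a plain free theory, $\bigoplus_\Gamma B_\Gamma$ is faithful by Lemma \ref{le.edge}. Any signature $E$ is a direct summand of a plain signature $E'$ with the same weight function. Then $\cF_E$ is a retract of $\cF_{E'}$, so a faithful $E'$-algebra is a faithful $E$-algebra.

Let $\cP$ be operadic and $0\ne f\in\cP(a,b)$. Take variables $x_1,\dots,x_n$ with the colours of $a$. Let $F_i$ and $F_\emptyset$ be spanned by the connected diagrams, taken modulo the relations, whose inputs are labelled by variables and whose output is $i$ and $\emptyset$ respectively. Grafting makes $F=(F_i)$ an algebra as soon as we choose a linear function $\xi:F_\emptyset\to\bK$. The tensor $f(x_1\otimes\cdots\otimes x_n)$ is then the value at $\xi$ of a multilinear element of $F^b\otimes\Sym(F_\emptyset)$. This element is nonzero, because juxtaposing its diagrams recovers $f$. So $f$ acts nontrivially for some $\xi$. Now take the direct sum over all $f$.
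\end{proof}

\subsection{Null subspaces}

The next lemma moves an arbitrary tensor into a null subspace.

\begin{lemma}\label{le.sharp}
Let $\dim B\le\kappa$. There are an algebra $B^\sharp\supset B$ of dimension at most $\kappa$, a null subspace $Y\subset B^\sharp$, and a set $\fD$ of at most $\kappa$ derivations of $B^\sharp$ with the following property. Every nonzero $T\in B^a\oplus B^b$ is sent to a nonzero element of $Y^a\oplus Y^b$ by some product of elements of $\fD$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\cP$ is free.} Put $C_i=\bK[t]/(t^{w(i)+1})$, and let $D$ be multiplication by $t$. On $C^a$ it acts as multiplication by $t_1+\dots+t_n$. Hence $D^{w(a)+1}=0$ on $C^a$, and $D^{w(a)}1$ is a nonzero multiple of the top monomial.

It follows that $1\in C^a$ generates a free submodule over $\bK[D]/(D^{w(a)+1})$. This ring is self-injective, so the submodule is a direct summand. For $w(b)<w(a)$ there is thus a map $\phi_{a,b}:C^a\to C^b$ which commutes with $D$ and sends $1$ to $1$. By averaging, we make it invariant under $S_a\times S_b$. It kills the top monomial, since $D^{w(a)}=0$ on $C^b$.

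Put $B_i^\sharp=B_i\otimes C_i$, and let $g\in E(a,b)$ act by $g\otimes\phi_{a,b}$. Then $B=B\otimes1$ is a subalgebra, $D$ is a derivation, and $Y=\bigoplus_iB_i\otimes t^{w(i)}$ is null. The operator $D^m$ kills $B^c$ if $w(c)<m$, and embeds $B^c$ into $Y^c$ if $w(c)=m$. Take $\fD=\{D\}$, and let $m$ be the largest weight of a nonzero component of $T$.

\medskip
\textbf{Case 2: $\cP$ is operadic.} We first find $B'\supset B$ and derivations $d_\gamma\in\Der B'$ with no common kernel in $B$. Form $B\oplus Z$, where $Z$ is null with one basis vector $z_i$ of each colour. For $0\neq x\in B_i$, the map $z_i\mapsto x$ is a derivation on $\bK z_i$, since generators have at least two inputs. If $\bK x$ is null, the identity of $\bK x$ is also a derivation. Extend all these derivations by Lemma \ref{le.simult}.

Suppose that the extension of $z_i\mapsto x$ kills $x$. Applying it to $g(z_i\otimes x\otimes\cdots\otimes x)=0$ gives $g(x\otimes\cdots\otimes x)=0$ for every generator $g$ with inputs of colour $i$. Then $\bK x$ is null, and the extension of its identity map does not kill $x$. So the $d_\gamma$ have no common kernel in $B$.

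Let $C=\bK\oplus\mathfrak m$ be the commutative algebra with $\mathfrak m^2=0$, where $\mathfrak m$ has basis $\epsilon_{\gamma,k}$, $k\ge1$. Put $B^\sharp=B'\otimes C$. Generators with an output act $C$-multilinearly, and those with no output are followed by the augmentation $C\to\bK$. The relations hold because they are combinations of trees. The subspace $Y=B'\otimes\mathfrak m$ is null. Let $\fD$ consist of the finite sums of the derivations $\epsilon_{\gamma,k}d_\gamma$.

Choose a finite-dimensional $W\subset B$ with $T\in W^a\oplus W^b$, and finitely many $d_\gamma$ with no common kernel in $W$. Put $D_k=\sum_\gamma\epsilon_{\gamma,k}d_\gamma$, summed over these. Then $D_kY=0$, and $D_k$ embeds $W$ into $Y_{(k)}=\bigoplus_\gamma B'\epsilon_{\gamma,k}$. So $D_1\cdots D_n$ kills $W^{\otimes m}$ for $m<n$ and maps $W^{\otimes n}$ into $Y^{\otimes n}$. Its component in $Y_{(1)}\otimes\cdots\otimes Y_{(n)}$ is the injective map $D_1\otimes\cdots\otimes D_n$. Let $n$ be the largest length of a nonzero component of $T$.
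\end{proof}

We say that a subspace $Z$ \emph{annihilates} a subspace $W$ if $Z\cap W=0$ and all generators vanish on products of vectors from $Z\cup W$ with at least one factor in $Z$. In particular, $Z$ is then null.

\begin{proposition}\label{pr.build}
There are a faithful algebra $V\supset A$ and a Lie algebra $\fg\subset\Der V$, both of dimension at most $\kappa$, with the following properties.
\begin{enumerate}[(i)]
\item Every finite-dimensional subspace of $V$ is annihilated by a subspace which is infinite dimensional in each colour.
\item Every derivation $Y\to V$ of a finite-dimensional null subspace extends to an element of $\fg$.
\item Every nonzero $\fg$-submodule of $V^a\oplus V^b$ has nonzero intersection with $Y^a\oplus Y^b$ for some finite-dimensional null subspace $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct algebras $V^{(0)}\subset V^{(1)}\subset\cdots$ of dimension at most $\kappa$, with sets $\fD^{(k)}\subset\Der V^{(k)}$ of cardinality at most $\kappa$. Let $V^{(0)}$ be the direct sum of $A$ and the algebra of Lemma \ref{le.faith}, and let $\fD^{(0)}$ be empty.

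Given $V^{(k)}$, form $B=(V^{(k)})^\sharp\oplus Z$, where $Z$ is null of dimension $\aleph_0$ in each colour. Apply Lemma \ref{le.simult} to $B$ and the following derivations:
\begin{itemize}
\item those in $\fD^{(k)}$;
\item those of $(V^{(k)})^\sharp$ given by Lemma \ref{le.sharp};
\item all derivations $Y\to V^{(k)}$ of finite-dimensional null subspaces $Y\subset V^{(k)}$.
\end{itemize}
There are at most $\kappa$ of them, since $\kappa\ge|\bK|$. This gives $V^{(k+1)}$ and $\fD^{(k+1)}$.

Put $V=\bigcup_kV^{(k)}$. The successive extensions of each element of $\fD^{(k)}$ define a derivation of $V$. Let $\fg$ be the Lie algebra generated by these derivations. Any finite set of vectors lies in some $V^{(k)}$, so (i)--(iii) hold.
\end{proof}

\subsection{Simple objects}

Fix $(V,\fg)$ as in Proposition \ref{pr.build}. The main point is that tensors on null subspaces generate all traceless tensors. We prove a relative form of this statement.

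For a finite-dimensional null subspace $Z$, let $\fg_Z=\{D\in\fg\mid DZ=0\}$. Call $T\in V^a$ \emph{$Z$-traceless} if $\eta\otimes T$ is traceless for all $k\ge0$ and all $\eta\in Z^{\otimes k}$.

\begin{lemma}\label{le.key}
Every $Z$-traceless $T\in V^a$ lies in $\sum_YU(\fg_Z)\,Y^a$, where $Y$ runs over the finite-dimensional null subspaces containing $Z$.
\end{lemma}

\begin{proof}
We use induction on the length of $a$, for all $Z$ at once. The empty word is trivial. Let $i$ be the first letter of $a$. Write $T=\sum_jv_j\otimes T_j$ with the $v_j\in V_i$ linearly independent and the $T_j$ linearly independent. Then each $v_j$ and each $T_j$ is $Z$-traceless.

Choose a finite-dimensional subspace $W\supset Z$ with $T\in W^a$. By Proposition \ref{pr.build}(i) there is $0\neq z\in V_i$ such that $\bK z$ annihilates $W$. Then $Z'=Z\oplus\bK z$ is null, and $T$, $v_j$ and $T_j$ are all $Z'$-traceless.

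Define $\delta_j:Z'\to V$ by $\delta_jZ=0$ and $\delta_jz=v_j$. This is a derivation, since $v_j$ is $Z'$-traceless. By Proposition \ref{pr.build}(ii) it extends to some $D_j\in\fg_Z$. Put $T'=\sum_jD_jT_j$. Then
\begin{equation}\label{eq.key}
T=\sum_jD_j(z\otimes T_j)-z\otimes T' .
\end{equation}

We claim that $T'$ is $Z'$-traceless. Let $\eta$ be a tensor product of vectors from $Z\cup\{z\}$. Each $\eta\otimes T_j$ is traceless, and hence so is
\[
\sum_jD_j(\eta\otimes T_j)=\sum_jD_j\eta\otimes T_j+\eta\otimes T' .
\]
The first sum on the right has one term for each occurrence of $z$ in $\eta$. That term is a permutation of $\eta'\otimes T$, where $\eta'$ is $\eta$ with this occurrence deleted. It is traceless because $T$ is $Z'$-traceless. So $\eta\otimes T'$ is traceless, as claimed.

By induction, $T'$ and the $T_j$ are generated over $\fg_{Z'}$ by tensors on finite-dimensional null subspaces $Y\supset Z'$. Since $\fg_{Z'}$ kills $z$, the same is true of $z\otimes T'$ and $z\otimes T_j$. Now apply \eqref{eq.key}.
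\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Let $Y$ be a finite-dimensional null subspace. Every element of $\mathfrak{gl}(Y)=\bigoplus_i\mathfrak{gl}(Y_i)$ is a derivation of $Y$, so it extends to an element of $\fg$. Hence $\fg$-submodules intersect the spaces of tensors on $Y$ in $\mathfrak{gl}(Y)$-submodules.

Call $\zeta=z_1\otimes\cdots\otimes z_n\in Y^c$ \emph{standard} if the $z_k$ are linearly independent. A standard tensor generates $Y^c$ over $\mathfrak{gl}(Y)$. Given another finite-dimensional null subspace $Y'$, choose a finite-dimensional $Z$ which annihilates $Y+Y'$ and has dimension at least $n$ in each colour. Both $Y\oplus Z$ and $Y'\oplus Z$ are null. So $U(\fg)\zeta$ contains $(Y\oplus Z)^c$, hence a standard tensor in $Z^c$, hence $(Y')^c$. By Lemma \ref{le.key} for the zero subspace, $\zeta$ generates $N_c$.

Now let $M\subset V^a\oplus V^b$ be a nonzero submodule. By Proposition \ref{pr.build}(iii) it meets some $Y^a\oplus Y^b$. By (i) we may enlarge $Y$ so that each $\dim Y_i$ exceeds the lengths of $a$ and $b$. The intersection contains a simple $\mathfrak{gl}(Y)$-module of some type $c\in\{a,b\}$. By Schur--Weyl duality, this module has a nonzero vector of the same weight as a standard product $\zeta\in Y^c$ of basis vectors. The corresponding weight space is $\bK S_c\zeta$ in $Y^c$, and is zero in $Y^{c'}$ for $c'\ne c$. So the vector has the form $(\pi\zeta,\pi'\zeta)$, and Lemma \ref{le.crit} applies.
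\end{proof}

\subsection{Ext-groups and Koszulity}

In this subsection $\cP=\cF_E$ is free. For auxiliary $I$-graded spaces $U$ and $U'$, infinite dimensional in each colour, put
\[
E[U,U']=\bigoplus_{a,b}(U')^b\otimes_{S_b}E(a,b)\otimes_{S_a}U^a .
\]

\begin{theorem}\label{th.ext}
Let $\lambda$ and $\mu$ have types $a$ and $b$.
\begin{enumerate}[(a)]
\item The dimension of $\Ext^p_{\bT_\cP}(L_\mu,L_\lambda)$ is the multiplicity of $U_\lambda\otimes U'_\mu$ in
\[
\Lambda^p\big(E[U,U']\big)\otimes\Sym\Big(\bigoplus_iU_i\otimes U'_i\Big).
\]
\item The category $\bT_\cP$ is Koszul: the Ext-algebra of its simple objects is generated in degree one.
\item The multiplicity of $L_\mu$ in $\soc^{m+1}V_\lambda/\soc^mV_\lambda$ is the multiplicity of $S^\mu\boxtimes S^\lambda$ in the span of the diagrams in $\cP(a,b)$ with $m$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th.str}(d) we may work with $\cP$-modules. Grade $\cP$ by the number of vertices. The part of degree zero is semisimple, and $\cP$ is generated over it in degree one. So the radical filtration of $\cP(a,\bullet)$ is given by the grading, which proves (c).

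Let $\cQ_p(a,b)$ be spanned by the diagrams with $p$ vertices and no edge joining two vertices, together with an ordering of the vertices up to sign. Consider the projective modules
\[
C_p(c)=\bigoplus_b\cP(b,c)\otimes_{S_b}\cQ_p(a,b).
\]
Call a vertex \emph{initial} if all its inputs are incoming free edges. Then $C_p(c)$ is spanned by the diagrams from $a$ to $c$ with $p$ marked initial vertices, ordered up to sign. The alternating sum of the ways of removing one mark is a differential, and it is a map of $\cP$-modules.

The complex splits according to the underlying graph. For a fixed graph we obtain the augmented chain complex of the simplex on its initial vertices, tensored with the space of labels, followed by coinvariants for a finite group. Every graph with a vertex has an initial vertex, so this summand is exact unless the graph has no vertices. Thus $C_\bullet$ resolves the semisimple module $\bK S_a$ concentrated at $a$.

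The module $C_p$ is generated in degree $p$, so the resolution is minimal and linear. This gives (b), by \cite[Theorem 2.10.1]{BGS} applied to the finite-dimensional algebras spanned by words of bounded weight. It also shows that $\dim\Ext^p(L_\mu,L_\lambda)$ is the multiplicity of $S^\mu\boxtimes S^\lambda$ in $\cQ_p(a,b)$. A diagram in $\cQ_p$ consists of $p$ anticommuting vertices and any number of commuting strands. Schur--Weyl duality now gives (a).
\end{proof}

\begin{example}\label{ex.cp}
Take colours $0,\dots,t+1,*$ and the plain signature
\[
X_0\to X_1\to\cdots\to X_{t+1},\qquad X_0\otimes X_*\to\one .
\]
The pairing of dimension $\aleph_t$ studied in \cite{CP2} gives an algebra with $X_0=V^*$, $X_{s+1}=V^*/V^*_{\aleph_s}$ and $X_*=V$, in the notation of that paper. It is faithful, as it contains every $B_\Gamma$. With the Mackey Lie algebra it forms a generic pair, by \cite[Proposition 4.2 and Lemma 4.9]{CP2}. So $\bT_\cP$ is the category $\bT_{\aleph_t}$, and Theorem \ref{th.main} shows that it can also be realized in countable dimension. Here
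\[
E[U,U']=(U_0\otimes U_*)\oplus\bigoplus_{s=0}^tU_s\otimes U'_{s+1},
\]
and the Cauchy identities turn Theorem \ref{th.ext}(a) into a sum of products of Littlewood--Richardson coefficients. The computation of these groups was posed as a problem in \cite[\S4.5]{CP2}. Ext-groups for filtered pairings were first computed in \cite{PT}.
\end{example}

\subsection{The cases of Lie algebras and commutative algebras}

We use the HNN construction of Lichtman and Shirvani \cite{LS} and Wasserman \cite{Wa}. It states that if $A\subset B$ are Lie algebras and $\delta:A\to B$ is a derivation, then $B$ embeds into the Lie algebra
\[
\langle B,t\mid[t,x]=\delta x\text{ for }x\in A\rangle .
\]
In particular, the theory of Lie algebras extends derivations.

\begin{corollary}\label{cor.lie}
There is a countable-dimensional simple Lie algebra $L$ such that $(L,\ad L)$ is a generic pair for the theory of Lie algebras. All tensor powers of the adjoint representation have finite length, all symmetric powers $S^nL$ are simple, and
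\[
\dim\Hom_L(L^{\otimes m},L^{\otimes n})=n!\,c(m,n),
\]
where $c(m,n)$ is the number of permutations of $m$ letters with $n$ cycles.
\end{corollary}

\begin{proof}
By Remark \ref{re.field} we may take $\bK=\mathbb Q$ and $\kappa=\aleph_0$. In each step of the proof of Proposition \ref{pr.build}, replace the new algebra by its semidirect product with the Lie algebra generated by the new derivations. These derivations become inner, and we extend them as inner derivations from then on. So $\fg\subset\ad V$, and $(V,\ad V)$ is generic.

Put $L=V$. The modules $L=L_{(1)}$ and $S^nL=L_{(n)}$ are simple, since symmetric tensors are traceless. The dimension formula follows from Theorem \ref{th.str}(b), because the multilinear Lie polynomials in $k$ variables form a space of dimension $(k-1)!$.
\end{proof}

\begin{remark}
Theorem \ref{th.main} also applies to a Lie algebra $B$ together with a module $M$. To extend a derivation, apply the HNN construction to the graded Lie algebra $B\ltimes M$, with $B$ and $t$ in degree $0$ and $M$ in degree $1$. Then factor out the degrees greater than $1$.
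\end{remark}

Some hypothesis on the relations is necessary.

\begin{proposition}\label{pr.com}
The theory of commutative associative algebras has no generic pair.
\end{proposition}

\begin{proof}
Suppose that $(V,\fg)$ is generic. Antisymmetric tensors are traceless, so $\Lambda^2V=L_{(1,1)}$ is simple. For $D\in\fg$ put $\omega_D(x\wedge y)=xDy-yDx$. The joint kernel of the $\omega_D$ is a submodule of $\Lambda^2V$. It contains $x\wedge x^4-3x^2\wedge x^3$, which by faithfulness is nonzero for some $x$. Hence $xDy=yDx$ for all $x,y,D$. It follows that
\[
yz\,Dx=xD(yz)=y\,(xDz)+z\,(xDy)=2yz\,Dx ,
\]
so $V^2\cdot\fg V=0$, where $V^2$ is the span of products. But $\fg V=V$, since $V$ is a nontrivial simple module. So all triple products vanish, which contradicts faithfulness.
\end{proof}

\section{Universality}\label{se.univ}

\begin{theorem}\label{th.univ}
Let $(V,\fg)$ be a generic pair for a theory $\cP$, and let $\cD$ be a tensor category. Then $F\mapsto F(V)$ is an equivalence from the category of left exact tensor functors $\bT(V,\fg)\to\cD$ to the category of $\cP$-algebras in $\cD$.
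\end{theorem}

\begin{proof}
Let $\mathcal J\subset\bT(V,\fg)$ be the full subcategory of finite sums of the $V^a$. By Theorem \ref{th.str}(b) it is the additive envelope of $\cP$. So tensor functors $\mathcal J\to\cD$ are the same as $\cP$-algebras in $\cD$.

By Theorem \ref{th.str}(c), the objects of $\mathcal J$ are injective and every object $M$ has a copresentation $0\to M\to J^0\to J^1$ with terms in $\mathcal J$. A linear functor $F$ on $\mathcal J$ therefore has a left exact extension, given by $F(M)=\ker(FJ^0\to FJ^1)$. Every natural transformation on $\mathcal J$ between left exact functors extends uniquely. The same holds for functors of several variables which are left exact in each variable.

The tensor products of both categories are exact. Hence $F(M)\otimes F(N)$ and $F(M\otimes N)$ are left exact in $M$ and in $N$. The isomorphism between them on $\mathcal J$ thus extends uniquely to all $M$ and $N$. By the same uniqueness, it satisfies the associativity, unit and symmetry constraints, and monoidal transformations extend to monoidal transformations.
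\end{proof}

Together with Theorem \ref{th.ass}, Theorem \ref{th.main} and Corollary \ref{cor.lie}, this realizes the universal tensor categories of associative algebras, of all free theories with a weight function, and of Lie algebras.

In the setting of Example \ref{ex.cp}, a filtration $A_0\subset\cdots\subset A_t\subset A$ and a morphism $A\otimes B\to\one$ in $\cD$ give an algebra with $X_0=A$, $X_{s+1}=A/A_s$ and $X_*=B$. The associated functor sends $\ker(X_0\to X_{s+1})$ to $A_s$. This is the universal functor of \cite{CP2} for finite filtrations. The generating data of \cite{CP3,PT} and of \cite{Sn,HS} are likewise free theories with a weight function.

We end by showing that the weight function cannot be dispensed with.

\begin{theorem}\label{th.iff}
For an arbitrary plain signature $E$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $E$ has a weight function.
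\item There is an $E$-algebra $X$ in a tensor category with simple unit and objects of finite length, such that every $E$-algebra in a tensor category is isomorphic to the image of $X$ under a left exact tensor functor.
\item Condition (b) holds with $X=V$ in the category $\bT(V,\Der V)$, for some $E$-algebra $V$ of at most countable dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{th.str}, \ref{th.main} and \ref{th.univ}, with Remark \ref{re.field}, show that (a) implies (c). Clearly (c) implies (b).

Assume (b). Suppose that a generator $g$ has no inputs. Its kernel in $X^\emptyset=\one$ is $0$ or $\one$. Left exact functors preserve kernels, so $g$ would be nonzero in all $E$-algebras in vector spaces, or zero in all of them. Both statements are false. Hence every generator has an input.

Regard the inputs $a_g$ and outputs $b_g$ of the generators as vectors in $\mathbb Z^I$. By Farkas' lemma, one of the following holds:
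\begin{itemize}
\item some nonnegative $w\in\mathbb Q^I$ satisfies $w(a_g)>w(b_g)$ for all $g$;
\item there are integers $x_g\ge0$, not all zero, with $\sum_gx_gb_g\ge\sum_gx_ga_g$ in every coordinate.
\end{itemize}
In the first case we perturb and rescale $w$ to obtain a weight function.

In the second case put $a=\sum_gx_ga_g$. Applying $x_g$ copies of each $g$ turns $a$ into a word containing $a$, so this can be repeated indefinitely. We obtain diagrams $\Gamma_1,\Gamma_2,\dots$ with inputs $a$, where $\Gamma_{m+1}$ factors through $\Gamma_m$ and has more vertices. Their kernels form an ascending chain in $X^a$, which has finite length. So $\ker\Gamma_m=\ker\Gamma_{m+1}$ for some $m$, and by (b) this equality holds in every $E$-algebra. But by Lemma \ref{le.edge}, the tensor $T_{\Gamma_m}$ of the algebra $B_{\Gamma_m}$ is killed by $\Gamma_{m+1}$ and not by $\Gamma_m$. This contradiction excludes the second case.
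\end{proof}

\end{document}
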